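# On the equivalence of the discrete nonlinear Schrödinger equation and the discrete anisotropic Heisenberg magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of Sklyanin's lattice Heisenberg magnets are equivalent to the focusing discrete nonlinear Schrödinger equation of Ablowitz and Ladik. Every easy-axis magnet is gauge equivalent to it, with no boundary conditions, and hence is equivalent to the isotropic magnet. We then classify the analytic transformations that are local up to a phase. Up to symmetries there are two for an easy-axis magnet, one for the isotropic magnet, and none for easy-plane or biaxial magnets. The equivalence extends to discrete time.

## 1 Introduction

The continuous isotropic Heisenberg magnet is gauge equivalent to the nonlinear Schrödinger equation [18]. On the lattice, Ishimori [9] found a transformation from the discrete isotropic Heisenberg magnet (dIHM) to the Ablowitz–Ladik equation (dNLSE) [1]. Hoffmann [7] proved this equivalence by means of frames, deduced the equivalence with the Izergin–Korepin lattice [10], and treated discrete time. Angelopoulos, Killip and Visan [5] carried the transformation over to non-decaying random data and studied its Poisson geometry. All of these results concern the isotropic chain.

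The dIHM is one member of Sklyanin's family of anisotropic chains [15]. For continuous uniaxial magnets, transformations to the nonlinear Schrödinger equation go back to [13, 14]. Lie algebras that distinguish the continuous biaxial magnet from that equation are studied in [8]. On the lattice, Sklyanin's chain and the dNLSE arise from one classification list [4]. Tsuchida [16] builds modified lattices from the Ablowitz–Ladik linear problem at a fixed spectral parameter, an idea we also use. We know of no earlier equivalence between the dNLSE and an anisotropic Sklyanin chain, and of no uniqueness theorem even in the isotropic case.

In Section 2 we prove the equivalence for every easy-axis anisotropy. The theorem of [7, 9] is the case $\mu=1$. In Section 3 we show that no other anisotropy is possible and that we have found all the transformations. That classification concerns the focusing equation, and transformations that are analytic at the ground state and of finite range up to a phase. Section 4 treats discrete time.

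By a quaternion we mean a matrix $\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}$, which is determined by its first column. A vector $S\in\mathbb R^3$ is identified with the quaternion $i(S^1\sigma_1+S^2\sigma_2+S^3\sigma_3)$, so that $e_3$ becomes $\mathbf i=\operatorname{diag}(i,-i)$. Hermitian products are antilinear in the first slot.

## 2 Equivalence of the easy-axis magnet and the nonlinear Schrödinger equation

The dNLSE is
$$-i\dot\Psi_k=(1+|\Psi_k|^2)(\Psi_{k+1}+\Psi_{k-1})-2\Psi_k. \tag{1}$$
We use its Lax pair in the form
$$L_k(\zeta)=\begin{pmatrix}\zeta&\Psi_k\\-\bar\Psi_k&\zeta^{-1}\end{pmatrix},\qquad
M_k(\zeta)=i\begin{pmatrix}\frac12(\zeta-\zeta^{-1})^2+\Psi_k\bar\Psi_{k-1}&\zeta\Psi_k-\zeta^{-1}\Psi_{k-1}\\ \zeta^{-1}\bar\Psi_k-\zeta\bar\Psi_{k-1}&-\frac12(\zeta-\zeta^{-1})^2-\bar\Psi_k\Psi_{k-1}\end{pmatrix}.$$
For any differentiable $\Psi$, multiplying out gives
$$\dot L_k-M_{k+1}L_k+L_kM_k=\begin{pmatrix}0&E_k\\-\bar E_k&0\end{pmatrix}, \tag{2}$$
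where $E_k$ is $\dot\Psi_k$ minus $i$ times the right side of (1).

Let $J=\operatorname{diag}(J_1,J_2,J_3)$ be positive definite. In the vector form due to Adler [3], Sklyanin's chain for unit vectors $S_k$ reads
$$\dot S_k=2\langle S_k,JS_k\rangle\left(\frac{S_{k+1}\times S_k}{1+\langle S_{k+1},S_k\rangle}-\frac{S_k\times S_{k-1}}{1+\langle S_k,S_{k-1}\rangle}\right)+4\,S_k\times JS_k. \tag{3}$$
Sklyanin's own spins are proportional to $J^{1/2}S_k$, and $J=1$ gives the dIHM. Solutions are defined for all $k\in\mathbb Z$ on a time interval, are $C^1$ in time, and satisfy $S_{k+1}\ne-S_k$. Nothing is assumed as $k\to\pm\infty$.

Scaling $J$ only rescales time. The easy-axis chains and the isotropic chain are therefore given by
$$J=\operatorname{diag}(c^2,c^2,1),\qquad c=\frac{\mu+\mu^{-1}}2,\quad s=\frac{\mu-\mu^{-1}}2,\quad \tau=\frac sc,\qquad \mu>0. \tag{4}$$
We consider the linear problem of the dNLSE at the real point $\zeta=\mu$:
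$$z_{k+1}=L_k(\mu)z_k,\qquad \dot z_k=M_k(\mu)z_k,\qquad z_k=(a_k,b_k)^T\neq0. \tag{5}$$
By (2), if $\Psi$ solves (1), then (5) has a unique solution for each nonzero value of $z_0(t_0)$.

**Theorem 1.** *For every $\mu>0$, the chain (3), (4) and the dNLSE are gauge equivalent, in the following sense.*

*(a) If $\Psi$ solves (1) and $z$ solves (5), then a solution of (3) is given by*
$$S_k^1+iS_k^2=\frac{-2a_kb_k}{|a_k|^2+|b_k|^2},\qquad S_k^3=\frac{|a_k|^2-|b_k|^2}{|a_k|^2+|b_k|^2}. \tag{6}$$

*(b) Every solution of (3) arises in this way. The pair $(\Psi,z)$ is unique up to*
$$(\Psi,a,b)\mapsto\big((\bar\rho/\rho)\Psi,\ \bar\rho a,\ \rho b\big),\qquad \rho\in\mathbb C\setminus\{0\}\text{ constant}. \tag{7}$$

*(c) A gauge transformation takes the Lax pair of the dNLSE to a Lax pair that is local in the spins. Its spatial matrix is*
$$U_k(\lambda)=1+B(S_k)(\lambda+\tau\mathbf i),\qquad B(S)=\frac{J^{1/2}S}{1+\tau S^3}. \tag{8}$$

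**Proof.** Put $u=(x,y)=(\bar a,-b)$ and $u^\perp=(-\bar y,\bar x)$. Then (6) says $S_k=\pi(u_k)$, where
$$\pi(u)=(2\bar xy,\ |x|^2-|y|^2)/|u|^2\in\mathbb C\times\mathbb R$$
is the Hopf map.

*Fixed time.* The first equation of (5) reads
$$u_{k+1}=(\mu x_k,\mu^{-1}y_k)+\bar\Psi_k u_k^\perp .$$
It holds for some $\Psi_k$ if and only if
$$\langle u_k,u_{k+1}\rangle=\mu|x_k|^2+\mu^{-1}|y_k|^2, \tag{9}$$
and in that case
$$\bar\Psi_k=\frac{\mu x_ky_{k+1}-\mu^{-1}y_kx_{k+1}}{\langle u_k,u_{k+1}\rangle}. \tag{10}$$
The right side of (9) is positive, so $S_{k+1}\neq-S_k$. Conversely, if $S_{k+1}\ne-S_k$, then (9) determines a lift of either spin from a lift of the other. Thus a spin configuration and a lift $u_0$ of $S_0$ determine all $u_k$ and $\Psi_k$, smoothly. Replacing $u_0$ by $\rho u_0$ acts as in (7).

*The velocity.* Fix $k$ and $t$, drop the index $k$, and scale so that $|u|=1$. The differential of $\pi$ at $u$ is $\delta u\mapsto e(x\,\delta y-y\,\delta x)$, where $e:\mathbb C\to T_SS^2$ is a real linear isomorphism. It satisfies
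$$S\times e(\alpha)=e(i\alpha),\qquad \pi(u+\alpha u^\perp)=\frac{(1-|\alpha|^2)S+e(\alpha)}{1+|\alpha|^2}.$$
By $SU(2)$ equivariance it suffices to check this at $u=(1,0)$, where $e(\alpha)=(2\alpha,0)$.

Write $u_{k\pm1}=\langle u,u_{k\pm1}\rangle(u+\alpha_\pm u^\perp)$. Then
$$\frac{2S_{k\pm1}\times S}{1+\langle S_{k\pm1},S\rangle}=e(-i\alpha_\pm),\qquad 4S\times JS=4s^2S^3\,e_3\times S=e(4is^2S^3xy).$$
So the right side of (3) equals
$$e\big(-i\langle S,JS\rangle(\alpha_++\alpha_-)+4is^2S^3xy\big). \tag{11}$$

Put $n_\pm=\mu^{\pm1}|x|^2+\mu^{\mp1}|y|^2=c\pm sS^3$, so that $n_+n_-=\langle S,JS\rangle$. Formula (10) gives
$$\bar\Psi_k=2sxy+n_+\alpha_+,\qquad \bar\Psi_{k-1}=2sxy-n_-\alpha_-.$$
The second equation of (5) reads
$$\begin{aligned}\dot x&=-i(2s^2+\bar\Psi_k\Psi_{k-1})x+i(\mu\bar\Psi_k-\mu^{-1}\bar\Psi_{k-1})\bar y,\\ \dot y&=-i(2s^2+\bar\Psi_k\Psi_{k-1})y-i(\mu^{-1}\bar\Psi_k-\mu\bar\Psi_{k-1})\bar x.\end{aligned}\tag{12}$$
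Hence
$$x\dot y-y\dot x=-in_-\bar\Psi_k+in_+\bar\Psi_{k-1}=-in_+n_-(\alpha_++\alpha_-)+4is^2S^3xy.$$
This agrees with (11), which proves (a).

*The converse.* Let $S$ solve (3). Choose a $C^1$ lift $u_0(t)$ and define $z_k,\Psi_k$ by (9) and (10). The computation above did not use (1). It shows that the vector $M_kz_k$ induces the same spin velocity as $\dot z_k$. The kernel of $d\pi$ at $u$ is $\mathbb Cu$, so
$$r_k:=\dot z_k-M_kz_k=\operatorname{diag}(\bar\ell_k,\ell_k)z_k$$
for some continuous functions $\ell_k(t)$.

Differentiating $z_{k+1}=L_kz_k$ shows that $r_{k+1}-L_kr_k$ is the matrix (2) applied to $z_k$. Put $\delta=\bar\ell_{k+1}-\bar\ell_k$ and $W=(\bar\ell_{k+1}-\ell_k)\Psi_k-E_k$. The first component of this identity and the conjugate of the second are
$$\mu a_k\delta+b_kW=0,\qquad \mu^{-1}\bar b_k\delta-\bar a_kW=0.$$
The determinant of this system is $-\mu|a_k|^2-\mu^{-1}|b_k|^2\ne0$. So $\ell_k=\ell$ does not depend on $k$, and $E_k=(\bar\ell-\ell)\Psi_k$.

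Applying (7) with a time-dependent $\rho$ replaces $\ell$ by $\ell+\dot\rho/\rho$. We can therefore achieve $\ell=0$, uniquely up to a constant $\rho$. Then $r_k=0$ and $E_k=0$, which proves (b).

*The gauge.* Put $d(\zeta)=\operatorname{diag}(\zeta^{1/2},\zeta^{-1/2})$ and $\zeta^2=(1+i\lambda)/(1-i\lambda)$. As in [7], $d^{-1}L_kd$ is a scalar multiple of
$$\mathcal L_k(\lambda)=\begin{pmatrix}1&\Psi_k\\-\bar\Psi_k&1\end{pmatrix}(1+\lambda\mathbf i).$$
The point $\zeta=\mu$ corresponds to $\lambda_0=-i\tau$. The vectors $\varphi_k=c^{-k}d(\mu)^{-1}z_k$ satisfy $\varphi_{k+1}=\mathcal L_k(\lambda_0)\varphi_k$. Let $F_k$ be the quaternion with first column $\varphi_k$, and set $U_k=F_{k+1}^{-1}\mathcal L_kF_k$.

We use the following observation:

(∗) If $A,B$ are quaternions and $A+\lambda_0B$ fixes $(1,0)^T$, then $A+\lambda B=1+B(\lambda+\tau\mathbf i)$.

Indeed, $\lambda_0+\tau\mathbf i$ annihilates $(1,0)^T$, so the quaternion $A-\tau B\mathbf i$ has first column $(1,0)^T$.

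Now (∗) applies to $U_k$. We also have $U_k=A(1+\lambda R)$ with $R=F_k^{-1}\mathbf iF_k$. Hence $B=(1+\tau B\mathbf i)R$, that is,
$$B^{-1}=-(R+\tau\mathbf i),\qquad R=\pi(\mu^{-1/2}x,\mu^{1/2}y)=\frac{(S^1/c,\ S^2/c,\ S^3-\tau)}{1-\tau S^3}. \tag{13}$$
Since $R+\tau\mathbf i=J^{1/2}S/\big(c^2(1-\tau S^3)\big)$ and $|J^{1/2}S|^2=c^2\big(1-\tau^2(S^3)^2\big)$, we obtain (8).

The time matrix is $F_k^{-1}d^{-1}M_kdF_k-F_k^{-1}\dot F_k$. By (5) it is a function of $z_k,\Psi_k,\Psi_{k-1}$, and it is invariant under (7). It therefore depends only on $S_{k-1},S_k,S_{k+1}$ and $\lambda$. ∎

### 2.1 Equivalence of the easy-axis and the isotropic magnet

Equation (1) does not contain $\mu$, so the magnets can be compared with each other.

**Corollary 2.** *For any $\mu,\mu'>0$ there is a bijection between the solutions of the two chains (3), (4) under which corresponding solutions have the same $\Psi$, up to a constant phase. In particular, every easy-axis chain is equivalent to the dIHM.*

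**Proof.** Fix $t_0$. Given $(\Psi,z)$, let $z'$ solve (5) at $\mu'$ with $z'_0(t_0)=z_0(t_0)$. This map is invertible and commutes with (7). Now apply Theorem 1. ∎

By [6, 7], every easy-axis chain is then also equivalent to the Izergin–Korepin lattice.

As an example take $\Psi=0$. For $\mu=1$ this gives the constant configurations. For $\mu\ne1$ it gives the two ground states and the static domain walls $S_k^3=\tanh(2k\log\mu+\text{const})$.

## 3 Classification of the transformations

Now let $J$ be arbitrary, with the axes ordered so that $J_1\ge J_2\ge J_3>0$. Then $S_k\equiv e_3$ is a ground state. Near it we use the coordinates $v_k=(S_k^1-iS_k^2)/(1+S_k^3)$.

A *local function* is a function of finitely many $v_k,\bar v_k$ that is real analytic near $0$. Let $T$ be the shift, let $\Delta=T-2+T^{-1}$, and let $D$ be the derivative along (3).

A *transformation* is a triple $(f,g,h)$ of local functions, with $g,h$ real, such that
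$$Dg=(T-1)h,\qquad -iDf+(h+2)f=(1+|f|^2)\big(e^{ig}Tf+e^{-iT^{-1}g}T^{-1}f\big). \tag{14}$$
These identities say precisely that the formulas
$$\Psi_k=e^{i\theta_k}T^kf,\qquad \theta_{k+1}-\theta_k=T^kg,\qquad \dot\theta_k=T^kh$$
are consistent and send solutions of (3) near the ground state to solutions of (1). No relation to a Lax pair is assumed.

The products $\Psi_j\bar\Psi_k$ are local functions. We identify two transformations if they have the same products, and call a transformation *trivial* if its products are constant. For a real local function $\chi$, the change
$$(f,g,h)\mapsto\big(e^{-i\chi}f,\ g+(T-1)\chi,\ h+D\chi\big) \tag{15}$$
does not affect the products. Further transformations are obtained by shifting $k$ and by the symmetry
$$\Psi_k\mapsto(-1)^ke^{-4it}\bar\Psi_k \tag{16}$$
of (1), which acts by $(f,g,h)\mapsto(\bar f,\pi-g,-4-h)$.

Theorem 1 provides examples. With $e^{i\theta_k}=\bar x_k/x_k$, formulas (9) and (10) give
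$$f_\mu=\frac{\mu v_1-\mu^{-1}v_0}{1+\bar v_0v_1},\qquad g_\mu=-2\arg(1+\bar v_0v_1). \tag{17}$$
By (12), $h_\mu=-2\operatorname{Im}(\dot x_0/x_0)$ is local and even in $v$. Note that $\mu$ and $\mu^{-1}$ give the same $J$.

**Theorem 3.**

*(a) A nontrivial transformation exists if and only if $J_1=J_2$ and $J_3=1$, that is, if and only if $J$ has the form (4). In particular there is none for an easy-plane chain $(J_1>J_2=J_3)$ or a biaxial chain, however time is scaled.*

*(b) If $J$ has the form (4), then every nontrivial transformation is, up to a shift and (16), the transformation (17) for $\mu$ or for $\mu^{-1}$.*

*(c) No nontrivial transformation has constant $g$. In particular, there is no nontrivial finite-range map $\Psi_k=T^kf$.*

Part (c) shows that the nonlocality noted in [7] cannot be avoided. The proof uses the symbolic calculus of the symmetry approach (see [12]) and resonance arguments in the spirit of Zakharov and Schulman [17].

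### 3.1 The admissible anisotropies

Let $D_0$ be the derivative along the linearization of (3) at the ground state. For $\xi=(S^1,S^2)$ this linearization is
$$\dot\xi=e_3\times\big(4(J-J_3)-J_3\Delta\big)\xi.$$
Put
$$\omega_j(p)=4\big(J_j-J_3\cos^2(p/2)\big),\qquad \omega=\sqrt{\omega_1\omega_2}.$$
The function $\omega$ is positive and analytic on $(0,2\pi)$. The waves $\xi_k=e^{ikp}(\sqrt{\omega_2},-i\varepsilon\sqrt{\omega_1})$, with $\varepsilon=\pm1$, evolve by the factor $e^{i\varepsilon\omega(p)t}$.

Let $F$ be a homogeneous polynomial of degree $n$. Its *symbol* on waves $w_1,\dots,w_n$, with data $(\varepsilon_j,p_j)$, is the coefficient of $t_1\cdots t_n$ in $F(\sum t_jw_j)$. Symbols are analytic in the $p_j$. The waves span all complex configurations on any finite set of sites, so a nonzero $F$ has a nonzero symbol. On symbols, $T$ acts as multiplication by $e^{i\sum p_j}$, and $D_0$ as multiplication by $i\sum\varepsilon_j\omega(p_j)$.

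**Lemma 4.** *Let $Q(X,Y)$ be a monic polynomial in $X$ whose coefficients are Laurent polynomials in $Y$. Suppose that $Q(D_0,T)F=0$, where $F\neq0$ is homogeneous of degree $n\ge1$. Then $n=1$, and $Q(i\varepsilon\omega(p),e^{ip})\equiv0$ for each sign $\varepsilon$ on which the symbol of $F$ is not identically zero.*

**Proof.** On an open set where a symbol of $F$ is nonzero, we have
$$Q\Big(i\sum\varepsilon_j\omega(p_j),\,e^{i\sum p_j}\Big)=0.$$
For $n=1$ the claim follows by analyticity.

Let $n\ge2$. Vary $p_1$ and $p_2$ with $p_1+p_2$ and the other $p_j$ fixed. The sum $\sum\varepsilon_j\omega(p_j)$ can take only finitely many values, so it is locally constant. Hence $\varepsilon_1\omega'(p_1)=\varepsilon_2\omega'(p_2)$ on an open set, and $\omega$ is affine in $p$ on an interval. This is impossible, because $\omega^2$ is a nonconstant trigonometric polynomial. ∎

**Proof of Theorem 3(a).** Existence is given by (17). For the converse, let $(f,g,h)$ be nontrivial and put $\kappa=g(0)$.

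Suppose first that $A=|f(0)|^2>0$. By (15) we may assume $f=\sqrt A\,e^{\alpha}$ and $g=\kappa+\gamma$, where $\alpha,\gamma$ are real and vanish at $0$. They are not both zero. Let $n$ be the lowest degree occurring in either, and from now on write $\alpha,\gamma,h$ for the parts of degree $n$.

Divide the second equation of (14) by $f$. The imaginary and real parts of its terms of degree $n$ are
$$-D_0\alpha=(1+A)\big[\cos\kappa\,(1-T^{-1})\gamma+\sin\kappa\,(T-T^{-1})\alpha\big],$$
$$h=\cos\kappa\,\big(4A+(1+A)\Delta\big)\alpha-(1+A)\sin\kappa\,(1+T^{-1})\gamma .$$
The first equation of (14) gives $D_0\gamma=(T-1)h$. By elimination, both $\alpha$ and $\gamma$ are annihilated by
$$\big(D_0+(1+A)\sin\kappa\,(T-T^{-1})\big)^2+(1+A)\cos^2\kappa\;\Delta\big(4A+(1+A)\Delta\big).$$
With $\sigma=\sin^2(p/2)$, Lemma 4 yields
$$\big(\varepsilon\omega(p)+2(1+A)\sin\kappa\sin p\big)^2=16(1+A)\cos^2\kappa\;\sigma\big((1+A)\sigma-A\big).$$
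If $\cos\kappa\neq0$, the right side is negative for small $p>0$, while the left side is a real square. If $\cos\kappa=0$, then $p=\pi$ gives $\omega(\pi)=0$, whereas $\omega(\pi)=4\sqrt{J_1J_2}$. Both cases are impossible, so $f(0)=0$.

Let $\psi$ be the lowest nonzero homogeneous part of $f$. By (14),
$$-iD_0\psi+(h(0)+2)\psi=(e^{i\kappa}T+e^{-i\kappa}T^{-1})\psi .$$
By Lemma 4, $\psi$ is linear and
$$\varepsilon\omega(p)+h(0)+2=2\cos(p+\kappa). \tag{18}$$
Since $\omega(2\pi-p)=\omega(p)$, we get $\sin\kappa=0$. Then $\omega_1\omega_2$ is the square of an affine function of $\cos p$, which forces $J_1=J_2$. Now $\omega=4J_1-2J_3-2J_3\cos p$, and (18) gives $J_3=1$ and $\varepsilon=-\cos\kappa$. ∎

### 3.2 Uniqueness

Let $J$ have the form (4), so that $\omega(p)=4s^2+2-2\cos p$ and $D_0v_k=i(\Delta-4s^2)v_k$. We treat $v$ and $\bar v$ as independent. The waves can be taken to be $v_k=e^{ikp}$, $\bar v=0$ (for $\varepsilon=-1$) and $\bar v_k=e^{ikp}$, $v=0$ (for $\varepsilon=1$). Symbols are then Laurent polynomials in the $e^{ip_j}$.

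After applying (16) if necessary, a nontrivial transformation has $g(0)=0$. By (18) it then has $h(0)=4s^2$, and the linear part of $f$ is
$$\psi=P(T)v_0$$
for a Laurent polynomial $P\ne0$.

The *level $n$* of the transformation is the triple $(\eta,\gamma,\vartheta)$ of homogeneous parts of $(f,g,h)$ of degrees $(n,n-1,n-1)$. For $n\ge2$, (14) says that the two expressions
$$D_0\gamma-(T-1)\vartheta,\qquad \mathcal A:=\Lambda\eta+\vartheta\psi-i\big(\gamma\,T\psi-T^{-1}(\gamma\psi)\big) \tag{19}$$
are determined by the lower levels. Here $\Lambda=-iD_0+4s^2-\Delta$.

A change (15) with $\chi$ homogeneous of degree $n-1$ leaves the lower levels fixed and adds
$$\big(-i\chi\psi,\ (T-1)\chi,\ D_0\chi\big) \tag{20}$$
to level $n$. In particular, both expressions (19) vanish on (20).

We need one symbol of $\mathcal A$. Let $n=3$ and suppose that $D_0\gamma=(T-1)\vartheta$. Write $\hat\gamma(p,q)$ and $\hat\vartheta(p,q)$ for the symbols on the waves $v=e^{ikp}$ and $\bar v=e^{-ikq}$, and put $G(q)=\hat\gamma(q,q)$. Since
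$$\omega(q)-\omega(p)=(e^{i(p-q)}-1)(e^{iq}-e^{-ip}),$$
we have
$$\hat\vartheta(p,q)=i(e^{iq}-e^{-ip})\hat\gamma(p,q). \tag{21}$$
Evaluate $\mathcal A$ on the three waves
$$v=e^{ikp},\qquad v=e^{ikq},\qquad \bar v=e^{-ikq}. \tag{22}$$
On these waves $\Lambda$ acts as zero. The factor $\psi$ takes either the first or the second wave, which gives
$$P(e^{ip})\big[\hat\vartheta(q,q)+2G(q)\sin p\big]+P(e^{iq})\big[\hat\vartheta(p,q)-i(e^{iq}-e^{-ip})\hat\gamma(p,q)\big].$$
By (21), the symbol of $\mathcal A$ on (22) is therefore
$$2P(e^{ip})\,G(q)\,(\sin p-\sin q). \tag{23}$$

**Lemma 5.** *If $n\ge2$ and both expressions (19) vanish, then $(\eta,\gamma,\vartheta)$ has the form (20).*

**Proof.** We first show that the symbols of $\gamma$ vanish on the set $\sum p_j\in2\pi\mathbb Z$. On this set, $D_0\gamma=(T-1)\vartheta$ gives $\hat\gamma\cdot\sum\varepsilon_j\omega(p_j)=0$. There are three cases.

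- *$\gamma$ has degree at least 3.* Then $p_1$ and $p_2$ are independent on this set. As in Lemma 4, $\sum\varepsilon_j\omega(p_j)$ vanishes on no open part of it. So $\hat\gamma=0$ there.

- *$\gamma$ has degree 2.* For equal signs the factor is $\pm2\omega(p_1)$, which is not identically zero. For opposite signs the symbol in question is $G$, and $G=0$ by (23).

- *$\gamma$ has degree 1.* Let $\hat\gamma(p)$ be its symbol on $v=e^{ikp}$. Since $\gamma$ is real, it suffices to show $\hat\gamma(0)=0$. This is clear if $\omega(0)\neq0$. Otherwise $s=0$ and $\hat\vartheta(p)=i(1-e^{-ip})\hat\gamma(p)$. Evaluate $\mathcal A$ on the waves $v=e^{ikp}$ and $v=1$, on which $\Lambda$ acts as zero. The result is
$$P(e^{ip})\big[\hat\vartheta(0)+2\hat\gamma(0)\sin p\big]+P(1)\big[\hat\vartheta(p)-i(1-e^{-ip})\hat\gamma(p)\big]=2P(e^{ip})\hat\gamma(0)\sin p .$$
So again $\hat\gamma(0)=0$.

The symbols of $\gamma$ are thus divisible by $e^{i\sum p_j}-1$ as Laurent polynomials. Hence $\gamma=(T-1)\chi$ for a homogeneous polynomial $\chi$, which we may take real.

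After subtracting (20) we may assume $\gamma=0$. Then $\vartheta$ is a shift-invariant polynomial of positive degree, so $\vartheta=0$. Finally $\Lambda\eta=0$, and Lemma 4 gives $\eta=0$. ∎

**Proof of Theorem 3(b) and (c).** The vector field (3) is odd in $v$, so $D=D_0+D_2+\cdots$, where $D_2$ comes from its cubic terms. At level 2 both expressions (19) vanish. By Lemma 5 we can remove level 2 by a change (15). The transformation (17) has no level 2, by parity.

Level 3 now satisfies $D_0\gamma=(T-1)\vartheta$ and
$$\mathcal A=iP(T)D_2v_0+|\psi|^2(T+T^{-1})\psi .$$
Let $N(p,q)$ be the symbol of $iD_2v_0$ on (22). It depends only on the chain. Evaluating the last equation on (22), using (23), and dividing by $P(e^{ip})$, we get
$$2G(q)(\sin p-\sin q)-2|P(e^{iq})|^2(\cos p+\cos q)=N(p,q).$$
The coefficients of $\sin p$ and $\cos p$ show that $G$ and $|P|^2$ are the same for all transformations normalized in this way. We read them off from (17):
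$$G(q)=-2\sin q,\qquad |P(e^{iq})|^2=|\mu e^{iq}-\mu^{-1}|^2. \tag{24}$$

Removing level 2 did not change the quadratic part of $g$, and (16) changes only its sign. Since $G\neq0$, this proves (c).

By (24), $P$ is a monomial times a polynomial of degree one whose root is $\mu^{-2}$ or $\mu^{2}$. After a shift and a constant phase, $\psi$ is therefore the linear part of $f_\mu$ or of $f_{1/\mu}$.

Compare our transformation with the corresponding transformation (17). Suppose they agree below level $n$. Then both expressions (19) vanish on the difference of their levels $n$. By Lemma 5, a change (15) makes them agree at level $n$ as well. These changes preserve the products $\Psi_j\bar\Psi_k$. By induction, the products of the two transformations have the same Taylor series. Being analytic, they are equal. ∎

## 4 A doubly discrete easy-axis magnet and the doubly discrete NLSE

Let $J$ again have the form (4), and let a tilde denote the time shift. A *step* $S\to\tilde S$ is a solution of
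$$\tilde U_kV_k=V_{k+1}U_k,\qquad V_k(\lambda)=1+C_k(\lambda+\tau\mathbf i). \tag{25}$$
Here the $C_k$ are nonzero quaternions, and $\det V_k$ is not a multiple of $1+\lambda^2$. For $\tau=0$ this is the transformation of [7, Section 3]. A refactorization of two Sklyanin matrices also defines the discrete space-time magnet of [11].

Write $B_k=B(S_k)$. Equation (25) is equivalent to
$$\tilde B_kC_k=C_{k+1}B_k,\qquad \tilde B_k(1+\tau\mathbf iC_k)+C_k=C_{k+1}(1+\tau\mathbf iB_k)+B_k.$$
Given $B_k$ and $C_k$, the solution is
$$C_{k+1}=(B_k-C_k)Y_k^{-1},\qquad \tilde B_k=C_{k+1}B_kC_k^{-1},\qquad Y_k=B_kC_k^{-1}(1+\tau\mathbf iC_k)-1-\tau\mathbf iB_k .$$

This recursion never degenerates. The determinant of $1+C(\lambda+\tau\mathbf i)$ is a multiple of $1+\lambda^2$ exactly when $C^{-1}+\tau\mathbf i$ is a unit vector. By (13), this means $C=B(S)$ for a unit vector $S$. So $C_k\neq B_k$. Also $Y_k\ne0$, since otherwise $C_k^{-1}+\tau\mathbf i$ would be conjugate to the unit vector $B_k^{-1}+\tau\mathbf i$. Taking determinants in (25) now shows that $\tilde B_k=B(\tilde S_k)$ for a unit vector $\tilde S_k$, and that $\det V_{k+1}$ is proportional to $\det V_k$.

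The condition $S_{k+1}\ne-S_k$ is preserved as well. The matrix $U_k(-i)$ is a nonzero multiple of $d(\mu)(1-iS_k)d(\mu)^{-1}$, so this condition says that $U_{k+1}U_k\neq0$ at $\lambda=-i$. At that point the $V_k$ are invertible, and $\tilde U_{k+1}\tilde U_kV_k=V_{k+2}U_{k+1}U_k$.

On the Schrödinger side, an *elementary step* $\Psi\to\tilde\Psi$ is a solution of
$$\tilde{\mathcal L}_kN_k=N_{k+1}\mathcal L_k,\qquad N_k(\lambda)=N_k^0+\lambda N_k^1. \tag{26}$$
Here $N_k^0$ and $N_k^1\ne0$ are quaternions, and $\det N_k$ is not a multiple of $1+\lambda^2$.

The doubly discrete NLSE of Ablowitz and Ladik [2], as recalled in [7, Section 3], is the same zero curvature condition with a time matrix $\zeta^{-2}V^{(-2)}+V^{(0)}+\zeta^2V^{(2)}$, where $V^{(-2)}$ is upper and $V^{(2)}$ is lower triangular.

**Theorem 6.** *Let $\mu>0$.*

*(a) The gauge transformation of Theorem 1 takes every step (25) to an elementary step (26).*

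*(b) Conversely, take an elementary step with $\det N_k(\lambda_0)\ne0$ and any spin configuration $S$ belonging to $\Psi$. Then the elementary step comes from a step (25) that starts at $S$.*

*(c) Two successive steps (25) give one time step of the doubly discrete NLSE.*

**Proof.** (a) The fixed-time part of Theorem 1 gives $(\Psi,F)$ for $S$ and $(\tilde\Psi,\tilde F)$ for $\tilde S$. The matrices $N_k=\tilde F_kV_kF_k^{-1}$ have quaternion coefficients, and their determinants are proportional to $\det V_k$. Equation (25) becomes (26).

(b) Let $\varphi$ belong to $S$ and $\Psi$ as in the proof of Theorem 1, and put $\tilde\varphi_k=N_k(\lambda_0)\varphi_k\neq0$. By (26), $\tilde\varphi_{k+1}=\tilde{\mathcal L}_k(\lambda_0)\tilde\varphi_k$. So $\tilde\varphi$ defines spins $\tilde S_k$ and quaternions $\tilde F_k$. The matrix $V_k=\tilde F_k^{-1}N_kF_k$ fixes $(1,0)^T$ at $\lambda_0$. By (∗) it has the form required in (25), and (26) becomes (25).

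(c) We argue as in [7]. We have
$$(\zeta+\zeta^{-1})N_k=\zeta N_k^++\zeta^{-1}N_k^-,\qquad N_k^\pm=N_k^0\mp iN_k^1.$$
The highest power of $\zeta$ in (26) gives
$$\tilde{\mathcal L}_k(0)\operatorname{diag}(1,0)N_k^+=N_{k+1}^+\mathcal L_k(0)\operatorname{diag}(1,0).$$
The right side has zero second column, so $N_k^+$ is lower triangular. In the same way, the lowest power shows that $N_k^-$ is upper triangular. Hence $(\zeta+\zeta^{-1})^2\tilde N_kN_k$ has the required form. ∎

Equation (26) does not contain $\mu$, and a given elementary step violates the condition in (b) for at most one pair $\mu^{\pm1}$. Apart from this exception, the doubly discrete easy-axis magnets and the doubly discrete isotropic magnet of [7] are lifts of the same evolution of $\Psi$.
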